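\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mytheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mgn}{M_{g,n}}
\newcommand{\bS}{\overline{S}}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Harmonic amoebas and the length--area method]{Tropical limits of harmonic amoebas by the length--area method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of L.~Lang states that when Riemann surfaces degenerate to a simple tropical curve, their rescaled harmonic amoeba maps converge to a harmonic tropical morphism. We give a short proof that uses Green's formula, the Cauchy--Schwarz inequality and the collar theorem, and that takes no limit of surfaces or of differentials. The proof shows more. On every punctured Riemann surface of negative Euler characteristic, a harmonic amoeba map stays within an explicit distance of a harmonic tropical morphism, and this distance does not depend on the complex structure.
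\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

Krichever \cite{Kri} extended the theory of amoebas of curves by replacing the functions $\log|z_k|$ with arbitrary harmonic functions having logarithmic singularities. Lang \cite{Lang} defined the tropical counterpart of these harmonic amoebas. His main theorem \cite[Theorem 1]{Lang} computes their tropical limit from the lengths of the geodesics that are being pinched.

The proofs we know first determine how abelian differentials degenerate, and then integrate. The statement, however, concerns only harmonic functions, and it tolerates an error $o(\log t)$. We show that these functions can be estimated directly, on one surface at a time, with a bounded error.

\subsection{Main results}

\subsubsection{Harmonic maps on surfaces and on graphs}

Throughout, $2g-2+n>0$. An element $S\in\mgn$ is a compact connected Riemann surface $\bS$ of genus $g$ with $n$ points $p_1,\dots,p_n$ removed. A \emph{residue vector} is an $r\in\R^n$ with $\sum_j r_j=0$. Classically, exactly one meromorphic differential $\omega_r$ on $\bS$ is holomorphic on $S$, has at most a simple pole with residue $r_j$ at each $p_j$, and has purely imaginary periods, see \cite{Kri}. Given a base point $p\in S$, put
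\[ \A_r:=\operatorname{Re}\int_p\omega_r\;:\;S\to\R. \]

A \emph{tropical curve} $C=(G,\ell)$ is a finite connected graph whose edges $e$ have lengths $\ell(e)>0$, with $n$ numbered half-lines, the \emph{leaves}, attached at vertices. Loops and multiple edges are allowed. The curve is \emph{simple} if all its vertices are trivalent. Given a base point in $C$, let $\pi_r:C\to\R$ be the unique continuous function (see Lemma \ref{lem:graph}) that vanishes at the base point and satisfies the following:

-- it is affine on every edge and every leaf,

-- its slope along the $j^{th}$ leaf, in the direction of infinity, is $-r_j$,

-- it is \emph{balanced}: the outgoing slopes at each vertex add up to $0$.

\noindent In the language of \cite{Lang}, $d\pi_r$ is the exact tropical $1$-form with residues $r$.

A \emph{matrix of residues} is an $m\times n$ matrix $R$ whose rows are residue vectors. Taking one coordinate for each row, we get the \emph{harmonic amoeba map} $\A_R:S\to\R^m$ and the \emph{harmonic tropical morphism} $\pi_R=\pi_R^C:C\to\R^m$. We use the maximum norm on $\R^m$. We put $\|r\|:=\sum_j|r_j|$, and $\|R\|$ is the maximum of $\|r\|$ over the rows of $R$.

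\subsubsection{Tropical convergence}

Let $C=(G,\ell)$ be a simple tropical curve of genus $g$ with $n$ leaves. For a vertex $v$, let $T_v^{1/2}\subset C$ be the union of the leaves and half-edges adjacent to $v$.

\begin{definition}[\cite{Lang}]\label{def:conv}
A family $\{S_t\}_{t>1}\subset\mgn$ \emph{converges to} $C$ if each $S_t$, with its complete hyperbolic metric, is cut by geodesics $\gamma_{e,t}$ into pairs of pants $Y_{v,t}$ with dual graph $G$, in such a way that for every edge $e$
\[ \length(\gamma_{e,t})\;\underset{t\to\infty}{\sim}\;\frac{2\pi^2}{\ell(e)\log t}. \]
\end{definition}

Nothing is assumed about the twists. As in \cite[\S 3.4]{Lang}, we base $\pi_R$ at a vertex $v_0$, and $\A_R$ at any point of $Y_{v_0,t}$ outside the collars and cusps (see Section \ref{sec:hyp}).

\begin{mytheorem}[Lang]\label{thm:main}
Let $\{S_t\}_{t>1}$ converge to the simple tropical curve $C$, and let $R$ be a matrix of residues. Then $\frac{1}{\log t}\A_R:S_t\to\R^m$ converges to $\pi_R:C\to\R^m$ in the following sense. For every vertex $v$ and every edge $e$, we have in Hausdorff distance
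\[ \tfrac{1}{\log t}\A_R(Y_{v,t})\to\pi_R\big(T_v^{1/2}\big),\qquad
\tfrac{1}{\log t}\A_R(\gamma_{e,t})\to\{\text{midpoint of }\pi_R(e)\}. \]
\end{mytheorem}

\subsubsection{A uniform estimate}

Every $S\in\mgn$ has a natural map $\tau:S\to C_S$ onto a tropical curve. It contracts each component of the thick part to a vertex, and it projects the collars and cusps onto edges and leaves, see Definition \ref{def:tau}. Theorem \ref{thm:main} is obtained by dividing the next inequality by $\log t$.

\begin{mytheorem}\label{thm:unif}
Let $S\in\mgn$ and let $R$ be a matrix of residues. Base $\A_R$ at any $p\in S$, and $\pi_R^{C_S}$ at $\tau(p)$. Then
\[ \sup_S\,\big|\A_R-\pi_R^{C_S}\circ\tau\big|\;\leqslant\;7\,(2g-2+n)\,\|R\|. \]
\end{mytheorem}

\subsection{Techniques and perspectives}

The proof of Theorem \ref{thm:unif} has two steps, and both consist in computing the flux through a level set. First, $\A_r$ has the same flux $\pi\|r\|$ through all its generic level sets. By Cauchy--Schwarz, this bounds its oscillation on each thick component (Proposition \ref{prop:thick}). Second, the error $\A_r-\pi_r\circ\tau$ would have flux zero through any regular level set avoiding the thick part. Hence there is no such level set, and the error is controlled by the first step (Proposition \ref{prop:cover}).

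Let us compare with earlier proofs. Lang shows that $\omega_r$ converges in a twisted Hodge bundle over $\overline{M}_{g,n}$. For this he computes asymptotics of integrals over degenerating annuli, and he excludes unbounded periods by a compactness argument. He then follows the amoeba of each degenerating pair of pants. Ichikawa \cite{Ich} proves a version that allows non-simple curves, with Schottky parameters in place of hyperbolic lengths. His argument rests on the power series expansions of abelian differentials on Schottky uniformised families obtained in his earlier work. Grushevsky, Krichever and Norton \cite{GKN} describe all limits of normalised differentials by solving a jump problem in plumbing coordinates. Amini and Nicolussi \cite{AN} obtain fine asymptotics for Poisson equations by comparison with functions pulled back from graphs. Several of these works give much more than Theorem \ref{thm:main}. For that theorem, however, no compactification of $\mgn$, no degenerating family of differentials and no period matrix is needed.

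Our tools are classical. The first step is an instance of the length--area principle, see \cite{Ahl} and \cite{Hay}. Closest to it is the work of Laurain and Rivi\`ere \cite{LR}, who combine the flux through level sets with the coarea formula to bound gradients of Green functions on the thick part. The second step is a variant of the maximum principle. The plan of deducing tropical limits from a uniform bound is that of Mikhalkin and Rau \cite{MR}, who prove such a bound for rational curves by induction on the number of punctures. Theorem \ref{thm:unif} is an analogue of their bound in every genus, with real slopes allowed.

Section \ref{sec:compl}, which is not needed for Theorem \ref{thm:main}, contains two by-products: the convergence of the differentials, which is the starting point in \cite{Lang}, and the case of non-simple limits. We do not discuss the phase-tropical results of \cite{Lang}.

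\section{Prerequisites}

\subsection{Flux of harmonic functions}

The \emph{flux} of a function $f$ through a curve with unit normal $\nu$ is the integral of $\partial_\nu f$ with respect to arc length. It is the same for all conformal metrics. By Green's formula, a function harmonic on a compact subsurface has zero total flux out of it.

Fix a residue vector $r\neq0$ and write $u:=\A_r$. The function $u$ is harmonic on $S$, and $u-r_j\log|z|$ extends harmonically over $p_j$ for any holomorphic coordinate $z$ centred there. In particular, $u$ extends to a continuous map $\bS\to[-\infty,+\infty]$. Call $s\in\R$ \emph{generic} if it is not the value of $u$ at a puncture or at a zero of $\omega_r$. All but finitely many $s$ are generic.

\begin{lemma}\label{lem:flux}
For generic $s$, the level set $\Gamma_s:=\{u=s\}$ is a finite disjoint union of smooth circles in $S$, and $\int_{\Gamma_s}|\nabla u|=\pi\|r\|$.
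\end{lemma}

\begin{proof}
The set $\Gamma_s$ is closed in $\bS$ and contains neither a puncture nor a critical point, which gives the first claim. It bounds $\{u\leqslant s\}\subset\bS$, and $\partial_\nu u=|\nabla u|$ along it. The singularities of $u$ in $\{u\leqslant s\}$ are exactly the $p_j$ with $r_j>0$. The flux of $u$ out of a small disc around $p_j$ is $2\pi r_j$. By Green's formula, the flux through $\Gamma_s$ is $2\pi\sum_{r_j>0}r_j=\pi\|r\|$.
\end{proof}

\subsection{Hyperbolic surfaces}\label{sec:hyp}

Give $S$ its complete metric of curvature $-1$, whose area is $2\pi(2g-2+n)$. Put $\varepsilon:=\arcsinh 1=0.881\ldots$, and call a simple closed geodesic $\gamma$ \emph{short} if its length $l$ is at most $2\varepsilon$. The \emph{collar} of a short geodesic is its open $w$-neighbourhood, where $\sinh w=1/\sinh(l/2)$. Note that $w\geqslant\varepsilon$. We use the standard thick--thin decomposition.

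\begin{theorem}[{\cite[Theorems 4.1.1, 4.1.6 and 4.4.6]{Bus}}]\label{thm:collar}
There are at most $3g-3+n$ short geodesics. The collar of each is isometric to $(-w,w)\times\R/2\pi\bZ$ with the metric $d\rho^2+(l/2\pi)^2\cosh^2\!\rho\;dy^2$. Each puncture has a neighbourhood, its \emph{cusp}, isometric to the quotient of the horodisc $\{\operatorname{Im}\zeta>1/2\}$ by $\zeta\mapsto\zeta+1$. These collars and cusps are pairwise disjoint, and outside them the injectivity radius is at least $\varepsilon$.
\end{theorem}

On a collar, put $x:=\frac{2\pi}{l}\int_0^\rho\frac{d\sigma}{\cosh\sigma}$. The metric becomes a multiple of $dx^2+dy^2$. So the collar is conformally the flat cylinder $(-L/2,L/2)\times\R/2\pi\bZ$, with $\gamma=\{x=0\}$ and
\begin{equation}\label{eq:L}
L=\frac{2\pi}{l}\int_{-w}^{w}\frac{d\sigma}{\cosh\sigma}\;\underset{l\to0}{\sim}\;\frac{2\pi^2}{l}.
\end{equation}
Likewise, a cusp is conformally $(0,\infty)\times\R/2\pi\bZ$, with coordinates $(x,y)$ such that $z=e^{-(x+iy)}$ is a holomorphic coordinate centred at the puncture.

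Let $Y_v$ denote the components of the complement of the short geodesics. The \emph{thick component} $P_v$ is what remains of $Y_v$ when the collars and cusps are removed. It is compact, and it is connected because $Y_v$ retracts onto it. Theorem \ref{thm:collar} and the inequality $w\geqslant\varepsilon$ give:
\begin{equation}\label{eq:ball}
\text{for $q\in P_v$, the open $\varepsilon$-ball around $q$ is a disc embedded in $Y_v$.}
\end{equation}

\subsection{Tropical curves}

\begin{definition}\label{def:tau}
The tropical curve $C_S$ has a vertex $v$ for each $P_v$, an edge $(-L/2,L/2)$ for each collar and a leaf $(0,\infty)$ for each cusp, with the same incidences as in $S$. The continuous surjection $\tau:S\to C_S$ sends $P_v$ to $v$, and it is given by the coordinate $x$ on each collar and cusp.
\end{definition}

\begin{lemma}\label{lem:graph}
On any tropical curve $(G,\ell)$, the function $\pi_r$ exists and is unique. If the base point is a vertex $v_0$, the values of $\pi_r$ at the vertices depend continuously on $\ell$.
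\end{lemma}

\begin{proof}
The function is determined by its values $h(v)$ at the vertices. The balancing condition at $v$ reads
\[ \sum_{\vec e\,:\,v\to v'}\frac{h(v')-h(v)}{\ell(e)}\;=\sum_{\text{leaves $j$ at }v}r_j. \]
The left-hand side defines a symmetric operator with quadratic form $-\sum_{e=vv'}(h(v')-h(v))^2/\ell(e)$. Its kernel therefore consists of the constants, and its image of the vectors with sum zero. So there is a unique solution up to an additive constant. The solution with $h(v_0)=0$ is continuous in $\ell$ by Cramer's rule.
\end{proof}

\section{Approximation of harmonic tropical morphisms}

Write $\osc_X f:=\sup_X f-\inf_X f$. In Sections \ref{sec:thick} and \ref{sec:error}, the surface $S$ and the residue vector $r\neq0$ are fixed, and $u=\A_r$.

\subsection{Oscillation on the thick part}\label{sec:thick}

\begin{proposition}\label{prop:thick}
For every vertex $v$ of $C_S$, we have
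\[ \osc_{P_v}u\;\leqslant\;\frac{\pi\|r\|}{4\varepsilon^2}\,\Area(Y_v). \]
\end{proposition}

\begin{proof}
Let $s=u(q)$ be generic, with $q\in P_v$, and let $B\subset Y_v$ be the disc around $q$ given by \eqref{eq:ball}. The circle of $\Gamma_s$ through $q$ is not contained in $B$. Otherwise it would bound a disc, on which $u$ would be constant by the maximum principle. Following this circle from $q$ in both directions until it leaves $B$, we see that $\Gamma_s\cap Y_v$ has hyperbolic length at least $2\varepsilon$. By Cauchy--Schwarz and Lemma \ref{lem:flux},
\[ 4\varepsilon^2\;\leqslant\;\int_{\Gamma_s\cap Y_v}|\nabla u|\cdot\int_{\Gamma_s\cap Y_v}\frac{1}{|\nabla u|}\;\leqslant\;\pi\|r\|\int_{\Gamma_s\cap Y_v}\frac{1}{|\nabla u|}. \]
Now integrate in $s$ over $u(P_v)$, which is an interval of length $\osc_{P_v}u$. By the coarea formula, the right-hand side contributes at most $\pi\|r\|\Area(Y_v)$.
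\end{proof}

\subsection{Oscillation of the error}\label{sec:error}

Let $h:=\pi_r^{C_S}$ and $F:=u-h\circ\tau$. On each collar and cusp, $h\circ\tau$ is affine in $x$, hence harmonic. On the $j^{th}$ cusp it equals $-r_jx=r_j\log|z|$ up to a constant, so it cancels the singularity of $u$. Thus $F$ extends to a continuous real function on $\bS$, which is harmonic outside $P:=\bigcup_vP_v$.

\begin{proposition}\label{prop:cover}
We have $\;\osc_{\bS}F\leqslant\sum_v\osc_{P_v}u$.
\end{proposition}

\begin{proof}
The set $F(\bS)$ is an interval of length $\osc_{\bS}F$. Since $\tau$ is constant on $P_v$, the set $F(P_v)$ is an interval of length $\osc_{P_v}u$. It is enough to show that $F(\bS)\setminus F(P)$ has measure zero. Suppose it does not. By Sard's theorem, it contains a regular value $s$ of the restriction of $F$ to $\bS\setminus P$. Then $\Omega:=\{F\leqslant s\}$ is a compact subsurface of $\bS$ whose boundary $\{F=s\}$ is smooth, non-empty and disjoint from $P$. The flux of $F$ out of $\Omega$ is $\int_{\partial\Omega}|\nabla F|>0$.

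Let $N_v\subset S$ be the preimage under $\tau$ of a small closed ball around $v$. It is a compact connected neighbourhood of $P_v$, bounded by circles $\{x=\text{const}\}$. The flux of $u$ out of $N_v$ is zero, because $u$ is harmonic. The flux of $h\circ\tau$ out of $N_v$ is $2\pi$ times the sum of the outgoing slopes of $h$ at $v$, which is zero because $h$ is balanced. So $F$ has zero flux out of each $N_v$.

If the balls are small enough, the $N_v$ are pairwise disjoint and avoid $\partial\Omega$, so each lies either inside $\Omega$ or outside it. Remove from $\Omega$ the interiors of those lying inside. The function $F$ is harmonic on what remains, and Green's formula shows that its flux through $\partial\Omega$ is zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
We treat each row $r$ of $R$ separately, the case $r=0$ being trivial. The two propositions give
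\begin{equation}\label{eq:osc}
\osc_{\bS}F\;\leqslant\;\frac{\pi\|r\|}{4\varepsilon^2}\cdot2\pi(2g-2+n)\;\leqslant\;7\,(2g-2+n)\,\|r\|,
\end{equation}
and $F$ vanishes at the base point.
\end{proof}

\subsection{Passage to the tropical limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For large $t$, all the $\gamma_{e,t}$ are short. There is no other short geodesic, since we already have $3g-3+n$ of them. Hence $C_{S_t}=(G,L_t)$, and $L_t/\log t\to\ell$ by \eqref{eq:L} and Definition \ref{def:conv}.

Dividing the metric of $C_{S_t}$ by $\log t$ gives $C_t:=(G,L_t/\log t)$. Slopes do not change when a function and the metric are divided by the same number, so $\pi_R^{C_t}=\frac{1}{\log t}\pi_R^{C_{S_t}}$. Map $C_t$ onto $C$ affinely on the edges and isometrically on the leaves, and let $\tau_t:S_t\to C$ be the composition of $\tau$ with this map. The difference between $\pi_R^{C_t}$ and the pull-back of $\pi_R^C$ is affine on the edges and constant on the leaves, so its norm is largest at a vertex. Theorem \ref{thm:unif} now yields
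\begin{equation}\label{eq:final}
\sup_{S_t}\Big|\frac{\A_R}{\log t}-\pi_R^C\circ\tau_t\Big|
\leqslant\frac{7(2g-2+n)\|R\|}{\log t}+\max_v\big|\pi_R^{C_t}(v)-\pi_R^C(v)\big|.
\end{equation}
The right-hand side tends to $0$ by Lemma \ref{lem:graph}. For every non-empty $X\subset S_t$, it bounds the Hausdorff distance between $\frac{1}{\log t}\A_R(X)$ and $\pi_R^C(\tau_t(X))$. Finally, $\tau_t$ maps $Y_{v,t}$ onto $T_v^{1/2}$ and $\gamma_{e,t}$ to the midpoint of $e$.
\end{proof}

\section{Complements}\label{sec:compl}

\subsection{Periods along the short geodesics}

Let $\vec e$ be an oriented edge of $C_S$, of length $L(e)$. Choose the holomorphic coordinate $x+iy$ on its collar so that $x$ increases along $\vec e$, and orient the geodesic $\gamma_e$ by increasing $y$. Write $d\pi_r(\vec e)$ for the slope of $\pi_r$ along $\vec e$.

\begin{corollary}
For every $S\in\mgn$ and every residue vector $r$, we have
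\[ \Big|\frac{1}{2\pi i}\int_{\gamma_e}\omega_r-d\pi_r^{C_S}(\vec e)\Big|\;\leqslant\;\frac{7(2g-2+n)\|r\|}{L(e)}. \]
If $\{S_t\}_{t>1}$ converges to a simple tropical curve $C$, then $\frac{1}{2\pi i}\int_{\gamma_{e,t}}\omega_r$ tends to $d\pi_r^C(\vec e)$.
\end{corollary}

\begin{proof}
On the collar, $\omega_r=(u_x-iu_y)\,d(x+iy)$. So for every $x$ we have $\frac{1}{2\pi i}\int_{\gamma_e}\omega_r=\frac{1}{2\pi}\int_0^{2\pi}u_x(x,y)\,dy$. The mean of $F$ over $y$ is therefore an affine function of $x$, on an interval of length $L(e)$, and its slope is the difference to be estimated. The inequality follows from \eqref{eq:osc}. For the limit, note that $L_t(e)\to\infty$ and that $d\pi_r^{C_{S_t}}(\vec e)=d\pi_r^{C_t}(\vec e)\to d\pi_r^C(\vec e)$ by Lemma \ref{lem:graph}.
\end{proof}

The second assertion is \cite[Theorem 3]{Lang}, written in the period coordinates of \cite[\S 2.1]{Lang}.

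\subsection{Non-simple limits}

Theorem \ref{thm:unif} does not require the $Y_v$ to be pairs of pants. This gives the following extension of Theorem \ref{thm:main}; compare \cite[Theorem 1.1]{Ich}.

\begin{corollary}
Let $\{S_t\}_{t>1}\subset\mgn$ satisfy $C_{S_t}=(G,L_t)$ for a fixed graph $G$, of any genus and any valences. Assume that $L_t(e)/\log t\to\ell(e)\in[0,\infty)$ for each edge $e$. Let $C$ be obtained from $(G,\ell)$ by contracting the edges of length $0$. Base $\A_R$ at a point of a thick component $P_{v_0}$, and $\pi_R^C$ at $v_0$. Then, with $\tau_t:S_t\to C$ defined as above,
\[ \lim_{t\to\infty}\;\sup_{S_t}\Big|\frac{\A_R}{\log t}-\pi_R^C\circ\tau_t\Big|=0. \]
\end{corollary}

\begin{proof}
Inequality \eqref{eq:final} holds with the same proof. It remains to see that, for each row $r$, the function $h_t:=\pi_r^{C_t}$ tends to $\pi_r^C$ at the vertices.

The slopes of $h_t$ are bounded by $\|r\|$ (compare \cite[\S 1]{GKN}). Indeed, for $s\in\R$, add the balancing conditions at the vertices where $h_t<s$. The edges leaving this set of vertices have positive slopes, and these slopes add up to a sum of some of the $r_j$. Every edge of non-zero slope occurs in this way for some $s$.

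Hence any sequence $t\to\infty$ has a subsequence along which all slopes converge, and with them the values at the vertices. The limiting values agree at the two ends of a contracted edge, so the limits define a function on $C$, affine on the edges and with slope $-r_j$ on the $j^{th}$ leaf. Adding the balancing conditions over the vertices that get identified shows that this function is balanced. It vanishes at $v_0$, so it is $\pi_r^C$ by Lemma \ref{lem:graph}.
\end{proof}

\end{document}
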